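\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Optimal-Depth Sorting Networks Without Computer Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least depth of a sorting network is $8$ for $11$ or $12$ inputs, and $9$ for $13$ to $16$ inputs. The lower bounds were obtained in 2014 by enumerating two-layer prefixes and refuting each with a SAT solver. We prove them by hand. Four layers before the end of a sorting network, we count the wires that can carry one of two consecutive ranks. If seven values around these ranks have been compared with each other at most five times, there are at most eight such wires. We show that a network that is too shallow has nine. The first step of the argument also gives a short proof of Parberry's bound for $9$ inputs.
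\end{abstract}

\section{Introduction}

A sorting network sorts its inputs by a sequence of comparisons fixed in advance. Comparisons on disjoint channels can run in parallel, and the number of parallel steps is the depth. We write $T(n)$ for the least depth of a sorting network on $n$ channels.

Knuth~\cite[Section~5.3.4]{Knuth} gives $T(n)$ for $n\le8$, together with networks showing that $T(12)\le8$ and $T(16)\le9$. Parberry~\cite{Parberry} proved $T(9)=T(10)=7$ by exhaustive search. Bundala and Z\'avodn\'y~\cite{BZ}, and in extended form Bundala, Codish, Cruz-Filipe, Schneider-Kamp and Z\'avodn\'y~\cite{BCCSZ}, settled the next six cases.

\begin{theorem}\label{thm:main}
$T(11)=T(12)=8$ and $T(13)=T(14)=T(15)=T(16)=9$.
\end{theorem}

For $13$ channels, the proof in~\cite{BCCSZ} refutes $117$ propositional formulas in about ten hours. Codish et al.~\cite{CCEMS} made such computations much faster, and Marinov and Gregg~\cite{MG} replaced the solver by a direct search for $n\le12$. All the proofs we know of depend on a computer.

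In this paper we prove $T(11)\ge8$ and $T(13)\ge9$ from first principles. Since $T$ is monotone, Knuth's two networks then give Theorem~\ref{thm:main}. The proof works from both ends of the network.

\begin{description}
\item[The first layers] Two layers form a bipartite graph, so half of the inputs can pass through them without meeting each other. By altering this set in one or two places, we obtain seven inputs that meet only a few times before the last four layers.
\item[The last layers] The two outputs of a final comparator draw on at most $16$ wires four layers earlier. This number drops whenever both outputs of an intermediate comparator are needed. Seven inputs that have met at most five times force it down to~$8$.
\end{description}

Several ingredients have earlier sources. Deleting the paths of extreme values, and counting comparators with weights that are powers of two, are used for size bounds by Van Voorhis~\cite{VV} and Harder~\cite{Harder}. Input patterns whose values never meet are used by Plaxton and Suel~\cite{PS}. The decomposition of two layers into paths and cycles appears in~\cite{BCCSZ}, and the form of the last layer in~\cite{CCEMS}. Bounding the number of wires from which a rank can reach its output underlies the pruning rules of~\cite{Parberry,MG} and, together with Lemma~\ref{lem:interval}, the asymptotic bound of Kahale et al.~\cite{Kahale}. The weights in Section~\ref{sec:weights} follow Yao~\cite{Yao}.

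\section{Preliminaries on sorting networks}

A \emph{comparator network} of depth $d$ is a sequence of $d$ \emph{layers}, each a possibly empty set of comparators on disjoint pairs of channels. We allow a comparator to send its minimum to either of its channels. The inputs are permutations of the \emph{ranks} $1,\dots,n$, and the network \emph{sorts} if each output always carries the same rank. Standard sorting networks are a special case, so our lower bounds apply to them. A \emph{wire at time $t$} is a channel just after layer~$t$. Exchanging minimum and maximum everywhere gives the \emph{dual} network.

\begin{lemma}\label{lem:interval}
The ranks that a wire can carry form an interval.
\end{lemma}
\begin{proof}
Exchanging two consecutive ranks changes each input, and hence each wire, by at most one. Such exchanges connect all permutations.
\end{proof}

A \emph{pattern} is an input over the ordered set $0<*<1$. If it has $s$ zeros and $j$ stars, the stars stand for the ranks $s+1,\dots,s+j$ in any order. For odd $j$, the middle one of these ranks is its \emph{centre}. A \emph{collision} is a comparator that receives two stars. Elsewhere the route of a star does not depend on its rank. The collisions therefore form a network on $j$ inputs, the \emph{pruned network}, which sorts if the original one does. In particular, $T$ is monotone.

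A \emph{refinement} of a pattern replaces some stars by constants. Wires that carried constants keep them. The \emph{max-path} of an input is the route taken by the largest value when it enters there, and the \emph{min-path} is defined dually. Replacing a star by $1$ deletes the comparators on its max-path from the pruned network. Replacing it by $0$ deletes those on its min-path.

The comparators of a network are \emph{disjoint} if none receives an output of another. If they are not, some path contains two of them. Indeed, take the earliest comparator that receives an output of another. That other comparator acts on two inputs of the network, and from either input a min-path or a max-path runs through both.

\section{The first two layers}

Let $n=2m+1$. View each of the first two layers as a matching on the channels, and pad it with dummy edges until it has $m$ edges. Call one end of each dummy edge its minimum end. The union of the two matchings consists of even cycles, possibly of length two, and one path with an odd number of vertices.

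A \emph{frame} is a choice of alternate vertices in every component, including the ends of the path. The $m+1$ chosen channels are \emph{middle}, and the other $m$ are \emph{connectors}. A connector has one \emph{neighbour} in each of the two layers, and both are middle. It is a \emph{loop} if they coincide. A middle channel lies on at most two edges, so at most $j$ connectors have all their neighbours in a given set of $j$ channels.

A connector is \emph{low} if it is the minimum end of its first-layer edge, and \emph{high} otherwise. Let $a$ and $b$ be the numbers of low and high connectors. The \emph{frame pattern} puts $0$ on the low channels, $*$ on the middle ones and $1$ on the high ones.

\begin{lemma}\label{lem:frame}
The frame pattern has no collision in the first two layers. Hence $T(2m+1)\ge T(m+1)+2$ for $m\ge1$.
\end{lemma}
\begin{proof}
The first layer does not move the pattern, and no edge joins two middle channels. The pruned network therefore lies in the remaining layers.
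\end{proof}

Three channels need three comparators, one per layer, so $T(3)=3$. It follows that $T(5)\ge5$, and then that $T(9)\ge7$, which is Parberry's bound.

We may interchange two channels from any comparator onward. Given a frame, we can thus assume that no comparator moves the frame pattern. A comparator between channels of different kinds then sends its minimum to the lower kind. An input passes the first two layers unchanged if no low connector is larger than one of its neighbours and no high connector is smaller.

\section{The last four layers}

Fix a sorting network of depth $d\ge4$, and let $\tau=d-4$. A \emph{$(j,\kappa)$-pattern} has $j$ stars and at most $\kappa$ collisions in the first $\tau$ layers. Its \emph{wires} are those that carry its stars at time~$\tau$.

\subsection{Counting forks}

Two consecutive ranks are \emph{coupled} if they are the outputs of one comparator in the last layer. A \emph{block} is either two coupled ranks or a single uncoupled rank. Fix a block~$K$. A \emph{holder} is a wire that can carry a rank in $K$, and a \emph{fork} is a comparator both of whose outputs are holders. A fork is \emph{early} if it lies in layer $\tau+1$, and \emph{late} if it lies in layer $\tau+2$. Let $f_1$ and $f_2$ be the numbers of early and late forks, and put
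\[\varphi=2f_1+4f_2.\]
Let $N$ be the number of holders at time~$\tau$.

\begin{lemma}\label{lem:count}
$N+\varphi\le8|K|$.
\end{lemma}
\begin{proof}
Suppose there are $N_t$ holders at time $t$ and $F_t$ forks in layer~$t$. These holders come out of $N_t-F_t$ comparators or idle channels, and every holder at time $t-1$ enters one of those. So $N_{t-1}\le2(N_t-F_t)$.

By Lemma~\ref{lem:interval}, a last-layer comparator whose outputs are not consecutive has a fixed rank on each input. Hence $N_{d-1}\le|K|$. Now apply the inequality three times.
\end{proof}

A \emph{triple} is a $(3,0)$-pattern with centre in $K$. A \emph{quartet} is a $(4,0)$-pattern with at least one of its two middle ranks in $K$. We name them by their wires. Any three wires of a quartet form a triple, by refinement.

Two wires at time $\tau$ are \emph{linked} if they lie in a common triple, or if one triple puts $(*,1)$ on them and another puts $(0,*)$. A set of wires \emph{contains} an early fork if it contains both its inputs. A wire at time $\tau+1$ \emph{comes from} $w$ if it is an output of the comparator that $w$ enters, or continues $w$ when $w$ is idle.

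\begin{lemma}\label{lem:forks}\mbox{}
\begin{enumerate}
\item The first collision of a triple is an early or a late fork.
\item A comparator of layer $\tau+1$ that joins linked wires is a fork.
\item If a quartet contains no early fork, then $f_2\ge2$. If it contains exactly one, then both inputs of some late fork come from its wires.
\end{enumerate}
\end{lemma}
\begin{proof}
As $T(3)=3$, a triple collides by layer $\tau+2$. The first two stars to collide can be its two smaller or its two larger ranks, so either output can carry the centre. This gives (1), and (2) follows from (1) and the definition.

If a quartet has no collision in layer $\tau+1$, then any three of its stars have a collision in the next layer, which takes two forks. If it has exactly one, refine one of the two colliding stars and apply~(1).
\end{proof}

Two quartets that share exactly three wires cannot both contain two early forks. So the existence of two such quartets implies $f_2\ge1$.

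\subsection{Five stars}

\begin{lemma}\label{lem:five}\mbox{}
\begin{enumerate}
\item The centre of a $(5,2)$-pattern is coupled.
\item If a $(5,1)$-pattern has its centre in $K$, then $f_1\ge1$ and $\varphi\ge8$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose the centre alone is a block. Each of the five wires depends on at most three stars, so it is a holder by Lemma~\ref{lem:interval}. Then $\varphi\le3$, and all triples contain the same early fork.

If the collisions are not disjoint, deleting a path through both gives a quartet, and its four triples have no wire in common. Otherwise we can name the wires $\ell_1,h_1,\ell_2,h_2,x$ so that each collision ends on some $\ell_i$ (minimum) and $h_i$ (maximum). The triples $\{\ell_1,h_2,x\}$ and $\{h_1,\ell_2,x\}$ share only one wire.

(2) Name the wires $p,q,x,y,w$ so that the collision, if any, ends on $p,q$. Then $\{p,x,y,w\}$ and $\{q,x,y,w\}$ are quartets, so $f_2\ge1$.

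Suppose no comparator of layer $\tau+1$ joins $\{p,q\}$ to $\{x,y,w\}$. Apart from a repeated comparison of $p$ and $q$, the collisions up to time $\tau+1$ then fit into one layer. Lemma~\ref{lem:frame} gives three stars with no collision up to time $\tau+2$, contradicting $T(3)=3$.

So there is such a comparator, and it is an early fork. If the five wires contain a second early fork, then $\varphi\ge8$. If not, one of the quartets contains none, and $f_2\ge2$.
\end{proof}

\subsection{Seven stars}

For $\kappa\in\{4,5\}$, a $(7,\kappa)$-pattern refines to a $(5,\kappa-3)$-pattern with the same centre. To see this, delete a path through two collisions, and then a path of the opposite type through a remaining collision, if there is one. If the collisions are disjoint, there are at most three, and it suffices to delete one with each path.

\begin{lemma}\label{lem:seven}
If a $(7,5)$-pattern has its centre in $K$, then $|K|=2$, $\varphi\ge8$ and $N\le8$.
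\end{lemma}
\begin{proof}
Lemma~\ref{lem:five}(1) gives $|K|=2$. Count ranks and zeros among the seven stars only. By duality we may take $K=\{3,4\}$, so that a triple has one or two zeros. Let $\Pi$ be the pruned network up to time~$\tau$.

By Lemma~\ref{lem:count} it suffices to prove $\varphi\ge8$. Suppose $\varphi\le6$. Then either $f_2=0$ and $f_1\le3$, or $f_2=1$ and $f_1\le1$. By Lemma~\ref{lem:five}(2),
\begin{equation}\label{eq:two}
\text{deleting a max-path and any other path from $\Pi$ leaves at least two comparators.}
\end{equation}

\emph{Case 1: some max-path of $\Pi$ has at least two comparators.}
By~\eqref{eq:two}, deleting any such path leaves exactly three comparators, and they are disjoint. Fix one such path, ending on the wire~$w$. The other six stars form three pairs, ending on wires $\ell_i$ (minimum) and $h_i$ (maximum). Choosing one wire from each pair, not all $\ell$ and not all $h$, gives six triples. Any two of the six wires are linked.

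There is also a triple of the form $\{w,\ell_i,\ell_j\}$ or $\{w,h_i,h_j\}$. If the fixed path meets the same pair twice, put $(0,0)$ on that pair and $(*,1)$ on the others. Suppose it meets two different pairs. It cannot meet the maximum output of either pair's comparator: deleting a max-path that starts in that pair would leave only two comparators, or three that are not disjoint. So in each of these two pairs we can turn the star that is met into $0$ and keep the other. Put $(1,1)$ on the third pair.

An early fork lies in at most two of the six triples, and in two only if it joins an $\ell$ to an~$h$. If $f_2=0$, there must be three early forks of this kind, and the seventh triple contains none of them. If $f_2=1$, at least four of the six triples first collide at the late fork. Some input of that fork is then not an output of an early fork, so it comes from only one of the six wires. But each wire lies in only three of the six triples.

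\emph{Case 2: every max-path of $\Pi$ has at most one comparator.}
By~\eqref{eq:two} and the remark before the lemma, $\Pi$ has five comparators and every min-path has at most two. If a comparator receives an input of $\Pi$, its maximum is not used again. If all comparators did so, every component would be a chain of at most two comparators, and seven inputs would allow only four in all.

Take the earliest comparator that receives no input of $\Pi$. It must join the minima of two comparators that act on pairs of inputs. Their maxima $h_1,h_2$ and its own minimum are not used again. The last two comparators of $\Pi$ act on its maximum $o$ and on the three remaining inputs.

Suppose these two comparators are not disjoint. Delete a path through both that starts at one of the three remaining inputs. Stars on $o$ and on the other two inputs then reach a set $F$ of three wires without collision. Putting $(0,*)$ on one pair and $(*,1)$ on the other shows that $F\cup\{h_1\}$ and $F\cup\{h_2\}$ are quartets. So $f_1=f_2=1$, and the early fork lies in~$F$. Putting $(0,*)$ on both pairs and $(*,1,1)$ on the remaining inputs gives a triple through $h_1$ and $h_2$. It collides at the late fork, so an input of that fork comes from $h_1$, say. This input also comes from $F\cup\{h_2\}$, by Lemma~\ref{lem:forks}(3). Thus $h_1$ is compared with a wire linked to it, which gives a second early fork.

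Suppose instead that the two comparators are disjoint. Let the one that receives $o$ have outputs $r,r'$ and the other have outputs $p,q$, with minima listed first. Putting $(0,*)$ on both pairs gives a quartet $Q=\{h_1,h_2,r',p\}$. Putting $(0,*)$ on one pair and $(1,1)$ on the other gives triples $\{h_i,r,p\}$ and $\{h_i,r,q\}$ for $i=1,2$. So $r$ is linked to every wire of $Q$, and $p$ is linked to~$q$.

If $f_2=0$, then $Q$ contains two early forks, and one of the triples $\{h_i,r,p\}$ contains none. Hence $f_1=f_2=1$, the early fork lies in $Q$, and both inputs of the late fork come from $Q$. Neither of them can then come from~$r$. Choose $i$ so that the early fork does not join $h_i$ and $p$. The triples $\{h_i,r,p\}$ and $\{h_i,r,q\}$ both first collide at the late fork. One input of that fork comes from $h_i$, so the other comes from both $p$ and $q$. This again gives a second early fork.
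\end{proof}

\begin{corollary}\label{cor:four}
A sorting network has no $(7,4)$-pattern.
\end{corollary}
\begin{proof}
Suppose there is one, and let $K$ be the block of its centre. As above, take $K=\{3,4\}$. The pattern refines to a $(5,1)$-pattern with the same centre, so there is an early fork. Move this fork into a new layer just before layer $\tau+1$. The new network has a $(7,5)$-pattern and one early fork fewer. Lemma~\ref{lem:seven} therefore gives $\varphi\ge10$ for the original network, and so $N\le6$.

Each of the seven wires depends on at most five stars. By Lemma~\ref{lem:interval} it is a holder, unless it is the maximum of five stars. In that case five max-paths merge, and one of them has at least three comparators. Deleting it and one more path gives a $(5,0)$-pattern, contradicting $T(5)\ge5$.
\end{proof}

\section{Lower bounds on depth}

\subsection{The third and fourth layers}\label{sec:weights}

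Fix a frame on $n=2m+1$ channels. Let $e_t$ be the number of comparators in layer $t$ that join two middle channels. Those of layer~$3$ define \emph{pairs} of middle channels. The minimum output of a pair is its \emph{$\ell$-wire}, and the maximum output is its \emph{$h$-wire}.

Two connectors of the same kind that are compared in layer~$3$ form a \emph{group}. Every other connector is a group by itself. The \emph{track} of a low connector follows its channel from time~$2$ to time~$4$, except that it takes the maximum output whenever it is compared with another low channel. Tracks of high connectors are dual. The wire on a group's track at time~$3$ is its \emph{leader}. For a group of two, the other output of its comparator is its \emph{trailer}. A connector or group is \emph{served} in layer $3$ or $4$ if its track is compared there with a middle channel. It is \emph{unserved} if this happens in neither layer.

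For a wire $w$, let $\alpha(w)$ be the least number of further ones that make $w$ equal to $1$ when all high inputs are~$1$. Dually, let $\beta(w)$ be the least number of further zeros that make $w$ equal to $0$ when all low inputs are~$0$. Then
\begin{equation}\label{eq:reach}
\text{$w$ can carry a rank $\ge a+m+2-\alpha(w)$ and a rank $\le a+\beta(w)$.}
\end{equation}
At a minimum output, $\alpha$ is at most the sum of its values on the two inputs. At a maximum output it is at most the smaller of them. The dual rules hold for~$\beta$.

Low wires have $\beta=0$ and high wires have $\alpha=0$; we call the other value their \emph{weight}. At time~$2$, middle wires have $\alpha,\beta\le1$. Connectors have weight at most~$3$, as we see by setting a connector and its neighbours to the same constant. At time~$3$ we obtain the following bounds.
\begin{itemize}
\item A leader has weight at most $3$, or at most $4$ if it was served in layer~$3$. A trailer has weight at most~$6$.
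\item An $\ell$-wire has $\alpha\le2$ and $\beta\le1$. An $h$-wire has $\alpha\le1$ and $\beta\le2$. Any other middle wire has $\alpha,\beta\le1$.
\end{itemize}

\subsection{Eleven channels}

\begin{theorem}\label{thm:eleven}
$T(11)\ge8$.
\end{theorem}
\begin{proof}
Suppose $d=7$, so that $\tau=3$. A frame has six middle channels and five connectors. Turning any connector into a star gives seven stars with centre $a+3$ or $a+4$, and with at most two collisions in the first two layers. This is a $(7,5)$-pattern.

If $e_3\le1$, it is even a $(7,4)$-pattern. The same is true if $e_3=2$ and we choose one of the connectors not served in layer~$3$. So $e_3=3$ by Corollary~\ref{cor:four}, and no connector is served in layer~$3$. There are then at least three leaders of weight at most~$3$. By~\eqref{eq:reach} and Lemma~\ref{lem:interval}, they and the six middle wires can all carry both $a+3$ and $a+4$. Thus $N\ge9$, contradicting Lemma~\ref{lem:seven}.
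\end{proof}

\subsection{Thirteen channels}

Suppose a network of depth $8$ sorts $13$ channels, so that $\tau=4$ and $a+b=6$. Choose a frame with $|a-b|$ as small as possible. The frame pattern has centre $a+4$, and Corollary~\ref{cor:four} gives $e_3+e_4\ge5$.

A middle wire at time~$3$ is \emph{spare} if layer~$4$ does not compare it with a middle wire. When $e_3=3$, let $z$ be the middle channel in no pair. Let $X$ be the set of connectors not served in layer~$3$.

The rank $a+4$ is coupled. If $e_3+e_4=5$, this follows from Lemma~\ref{lem:seven}. Otherwise only one wire is spare, so we can choose an $\ell$-wire and an $h$-wire from different pairs that are neither spare nor compared with each other. Deleting a min-path through the first and a max-path through the second leaves a $(5,2)$-pattern, and Lemma~\ref{lem:five} applies. Put
\[A=\{a+3,a+4\},\qquad B=\{a+5,a+6\}.\]
Passing to the dual if necessary, we assume that $A$ is a block.

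\subsubsection*{Counting holders}

An \emph{$A$-wire} is a low or high wire at time~$4$ that can carry a rank in $A$. Define \emph{$B$-wires} likewise, and let $n_A$ and $n_B$ be their numbers. By~\eqref{eq:reach} and Lemma~\ref{lem:interval}, the following weights suffice.
\begin{center}
\begin{tabular}{c|cc}
 & low wire & high wire\\\hline
$A$-wire & $\le5$ & $\le4$\\
$B$-wire & $\le3$ & $\le6$
\end{tabular}
\end{center}
In particular, the track of an unserved low connector ends on a $B$-wire. Each high group of $X$ also gives a high $B$-wire of its own, since two of their leaders that are compared give two outputs of weight at most~$6$.

\begin{lemma}\label{lem:AB}\mbox{}
\begin{enumerate}
\item If there is a $(7,5)$-pattern with centre in $A$, then $n_A\le1$.
\item If there is one with centre $a+5$, then $n_B\le2$. If moreover $n_B=2$, then layer~$4$ compares the $\ell$-wires of two pairs, and every high connector has a neighbour in one of these pairs.
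\end{enumerate}
\end{lemma}
\begin{proof}
All seven middle wires at time~$4$ have $\alpha,\beta\le4$, so they can carry $a+4$. Lemma~\ref{lem:seven} gives~(1).

In (2), the rank $a+5$ is coupled, so $B$ is a block. Every middle wire has $\alpha\le3$ and is a holder for $B$, except possibly the minimum of two $\ell$-wires. That wire is a holder too if some high connector has no neighbour in the two pairs, because the $b+3$ ones on these pairs and on the other high connectors make it~$1$. Apply Lemma~\ref{lem:seven} again.
\end{proof}

We need one more way to find $A$-wires. Let $c$ be a low connector with second-layer neighbour $v$. If the first-layer edge at $v$ leads to a high connector, call that connector the \emph{companion} of~$c$. Different connectors have different companions. Ones on $c$, its neighbours and its companion, if any, make $c$ equal to $1$ at time~$2$. A low wire at time~$4$ that is $1$ on an input with at most $b+5$ ones is an $A$-wire. Hence
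\begin{equation}\label{eq:comp}
\parbox{0.85\textwidth}{two low connectors with fewer than $b$ companions between them give two $A$-wires, provided that their two ones are compared only with low channels in layers $3$ and~$4$.}
\end{equation}

\subsubsection*{Exchanges}

Let $u$ be a neighbour of a connector $c$. The \emph{exchange} $(c,u)$ alters the frame pattern by making $c$ a star and $u$ a constant. The constant is $1$ if $c$ is low and $0$ if $c$ is high, so the new centre is $a+3$ or $a+5$, respectively.

The new pattern passes the first two layers unchanged. In layers $3$ and $4$, the new star follows the track of $c$, and the new constant follows the max-path or min-path of $u$ among the middle channels. Let $g(u)$ be the number of comparators between middle channels on this path. Let $s$ be the number of times $c$ is served by a wire not on this path. The number of collisions rises by at most the \emph{price}
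\[1-g(u)+s,\qquad\text{or }-g(u)+s\text{ if $c$ is a loop.}\]
A channel in a pair has $g=2$, unless its path leads to a spare wire, in which case $g=1$.

Let $c\in X$ be low and $c'\in X$ be high. The exchanges $(c,u)$ and $(c',u')$ are \emph{compatible} if
\begin{itemize}
\item $u$ is not a neighbour of $c'$, and $u'$ is not a neighbour of $c$;
\item the two tracks are not compared with each other, and neither are the two paths.
\end{itemize}
Compatible exchanges can be made together. Their prices add, and the centre is $a+4$.

\begin{lemma}\label{lem:nA}
$n_A\ge2$.
\end{lemma}
\begin{proof}
Suppose $n_A\le1$. Say that a group \emph{survives} if its track ends on an $A$-wire. At most two groups survive. If two do, they are of the same kind and their leaders are compared in layer~$4$. By the weight bounds, every group not served in layer~$4$ survives, and a group of $X$ that does not survive is high and is served by an $h$-wire.

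If $e_4=3$, at most one group is served in layer~$4$, so there are exactly three groups, each of size two. If $e_4=2$, then $e_3=3$. In both cases $|X|\ge5$, and $X$ has at least three groups.

\emph{Case 1: all of $X$ is high.}
Then $n_B\ge3$, so by Lemma~\ref{lem:AB} it suffices to find an exchange of a high connector that gives a $(7,5)$-pattern.
\begin{itemize}
\item If $e_3=e_4=3$, four connectors are unserved and at most three channels have $g<2$. Some exchange has negative price.
\item If $e_3+e_4=5$ and some connector is unserved, it has an exchange of price at most~$0$, because at most one channel has $g=0$.
\item Otherwise $e_4=2$ and all groups of $X$ are served, at least two of them by $h$-wires. At most one $\ell$-wire is spare, so at most three channels have $g<2$. Some exchange has price at most~$0$.
\end{itemize}

In the remaining cases $X$ has a low group. It survives, so no high group does, and every high group of $X$ is served by an $h$-wire. There is at least one such group.

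\emph{Case 2: $X$ has one high group.}
Then $X$ has exactly two low groups, whose leaders are compared. At most one group of $X$ has size one, and such a group is idle in layer~$3$. We can choose one connector from each low group so that together they have fewer than $b$ companions. This is clear if $b\ge3$. If $b=2$, one of the three or four low connectors has no companion. If $b=1$, both low groups have size two. Now~\eqref{eq:comp} gives $n_A\ge2$.

\emph{Case 3: $X$ has a low group and at least two high groups.}
Then $e_3=3$ and $e_4=2$. We first check that $n_B\ge3$. This is clear if a low group is unserved. Otherwise $X$ has exactly three groups, all served. One high group then has size two, and its trailer, which cannot meet a middle wire, gives a third $B$-wire.

By Lemma~\ref{lem:AB}, every exchange of a high connector has positive price. So the high connectors of $X$ have all their neighbours in the set $Z$ of channels whose min-path has $g\le1$. There are at least two such connectors, so $Z\ne\{z\}$. It follows that the spare wires are two $h$-wires and the $\ell$-wire $\ell_P$ of one pair $P$, and that $Z=P\cup\{z\}$. Thus $X$ has exactly two high groups, with two or three connectors in all.

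Suppose they have two. Then $X$ has two low groups, whose leaders are compared. If both have size two, then $b=2$ and we finish as in Case~2. Otherwise the sixth connector lies outside $X$ and does not survive. It is therefore served by $\ell_P$, and the low trailer is idle in layer~$4$. The three low connectors of $X$ are unserved, so by Corollary~\ref{cor:four} the max-paths of their neighbours have $g\le1$. Only five channels have this property, so two of these connectors have at most three neighbours between them. Then either the low trailer or the minimum of the two low leaders has weight at most~$5$, and we have a second $A$-wire.

Suppose they have three. These use all the edges at $Z$, and $a\ge2$. Let $w$ be the trailer of the high group of size two. Five zeros, on this group and on $Z$, make both $w$ and $\ell_P$ equal to~$0$. The channel of $w$ gives a second $A$-wire if $a+4$ zeros can keep it $0$ through layer~$4$. This is so if $w$ is idle or is compared with $\ell_P$. It is not compared with a high wire, for that would be the sixth connector, which would then survive. If $w$ is compared with a low wire, one more zero suffices, or two if that wire leads a group of size two.

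This leaves only the case where $a=2$ and $w$ is compared with the leader of a low group of size two. The sixth connector is then high and is served by $\ell_P$, so the low trailer is idle in layer~$4$. Ones on the low group, its neighbours and its companions make that trailer~$1$. There are at most $8\le b+5$ of them, so it gives a second $A$-wire.
\end{proof}

By Lemmas~\ref{lem:AB} and~\ref{lem:nA}, no $(7,5)$-pattern has its centre in $A$. Hence $e_3=e_4=3$, and
\begin{equation}\label{eq:price}
\text{no low exchange, and no two compatible exchanges together, have negative price.}
\end{equation}
At most one connector is served in layer~$3$, and at most one group in layer~$4$. So $|X|\ge5$, and at least three connectors are unserved. Call an unserved connector \emph{good} if it has an exchange of negative price, and \emph{bad} otherwise. By~\eqref{eq:price}, good connectors are high.

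If the spare wire is $z$, only a loop at $z$ can be bad. Otherwise the spare wire belongs to a pair $P$, and we put $Z=P\cup\{z\}$. A bad connector then has two distinct neighbours, both in $Z$. It is low if the spare wire is an $h$-wire, and high if it is an $\ell$-wire. So there are at most three bad connectors, and three of them form a six-cycle with~$Z$.

\begin{lemma}\label{lem:good}
Some connector is good.
\end{lemma}
\begin{proof}
Otherwise three bad connectors of one kind form a six-cycle with $Z$, and a group of size two is served in layer~$4$. This group is of the opposite kind. If it were not, then $|a-b|\ge4$, and choosing the other three vertices of the six-cycle as middle would give a frame with $|a-b|\le2$.

Exchange a bad connector with a neighbour in $P$, and exchange a connector of the served group with either of its neighbours, which lie outside $Z$. These exchanges are compatible, and each has price at most~$0$. Moreover, the first puts a constant on the spare wire, so the service counted in the price of the second is not a collision. This gives a $(7,5)$-pattern with centre $a+4$, a contradiction.
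\end{proof}

\begin{theorem}\label{thm:thirteen}
$T(13)\ge9$.
\end{theorem}
\begin{proof}
We continue with the supposed network. Let $r\ge1$ be the number of high groups in $X$, and let $t$ be the number of wires on which the tracks of unserved low connectors end. Lemmas~\ref{lem:good} and~\ref{lem:AB} give $r+t\le n_B\le2$. If $t=0$, then $X$ has at most one low group, so $r\ge2$. Thus $(r,t)$ is $(2,0)$ or $(1,1)$, and $n_B=2$.

By Lemma~\ref{lem:AB}, layer~$4$ compares the $\ell$-wires of two pairs, and for each high connector $c'$ we can fix a neighbour $u'$ in one of them. If $c'$ is unserved, the exchange $(c',u')$ has negative price.

\emph{Case 1: $(r,t)=(2,0)$.}
Then $X$ consists of one low group, which is served, and three or four unserved high connectors. At most one group of $X$ has size one, so no low track of $X$ is compared with a high one. Let $c\in X$ be low. An exchange $(c,u)$ has price at most $0$ if $u\ne z$ or $c$ is a loop, because in layer~$4$ the path of $u$ either meets a middle wire or serves~$c$. This path can meet that of $u'$ only if $u$ and $u'$ form a pair. We find compatible exchanges of these kinds, contradicting~\eqref{eq:price}.

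Suppose $c$ has two distinct neighbours other than $z$. Some high $c'\in X$ shares no neighbour with $c$, and we take for $u$ a neighbour of $c$ that is not paired with~$u'$.

Otherwise the set of neighbours of $c$ is $\{u\}$ or $\{z,u\}$. A high $c'\in X$ will do unless it is adjacent to $u$, or $u'$ is paired with $u$. At most one fails for the first reason and at most two for the second. If all fail, then there are exactly three, and together with $c$ they use all the edges at the pair of~$u$. The low group then has a second connector, whose neighbours lie outside this pair. We use it in place of $c$. If the previous paragraph does not apply to it, consider the two high connectors that failed for the second reason. Neither fails for that reason now, and at most one fails for the first.

\emph{Case 2: $(r,t)=(1,1)$.}
The high group of $X$ contains a good connector, so it is unserved. Suppose no low group of $X$ is served. Then there are two, and their leaders are compared. They contain at least three connectors, all bad, which form a six-cycle with $Z$. Take $c$ in the low group of size two, and a neighbour $u\in P$. The exchange $(c,u)$ has price $0$ and is compatible with that of the good connector, contradicting~\eqref{eq:price}.

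So a low group of $X$ is served. The high group of $X$ has size one, since otherwise its leader and trailer would give two high $B$-wires, making $n_B\ge3$. Hence two low connectors are unserved. They are bad, so their neighbours lie in $Z$. Put ones on these two connectors, on $Z$ and on all high channels. This gives two low wires of weight at most $5$ at time~$4$, neither of them on the track of the served group. That track and the track of the high group end on two more $A$-wires. The block $A$ therefore has $N\ge11$, and $\varphi\le4$ by Lemma~\ref{lem:count}.

Apply Lemma~\ref{lem:frame} to layers $3$ and $4$ on the middle channels. It gives four stars without collision, and one constant in each pair. Of the two compared $\ell$-wires, exactly one carries a star, so the constants of their pairs are $1$ and~$0$. The pattern has $a+1$ or $a+2$ zeros, and so it is a quartet. By Lemma~\ref{lem:forks}(3), it contains two early forks, and there are no other early or late forks. Thus every triple first collides in layer~$5$, between two middle wires.

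We finish by constructing a triple that does not. Let $c$ be an unserved low connector. In the frame pattern, put $1$ on its two neighbours, and consider layers $3$ to $5$ of the pruned network on the five remaining stars. If two max-paths do not meet, keep their stars and make the other three~$0$. Otherwise all five paths merge. At most four can merge in two layers, so two sets of paths merge in layer~$5$. The larger set has at least three paths, and was itself formed by a merge in layer~$4$. Put a $1$ on an input from one side of that earlier merge, a star on an input from the other side, and a star on an input of the smaller set. Make the other two inputs~$0$. The second star meets the $1$ in layer~$5$, and meets only zeros before that.

In both cases we have two stars that do not collide up to time~$5$, and two or three new zeros. Making $c$ a star as well gives a triple, with $a+1$ or $a+2$ zeros. Its third star is on a low wire at time~$4$, and the other two are not compared in layer~$5$. This is a contradiction.
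\end{proof}

\section{Conclusions and future work}

Theorems~\ref{thm:eleven} and~\ref{thm:thirteen}, with the networks in~\cite{Knuth}, give
\[8\le T(11)\le T(12)\le8\qquad\text{and}\qquad 9\le T(13)\le\dots\le T(16)\le9,\]
which proves Theorem~\ref{thm:main}. The smaller cases follow as well. Lemma~\ref{lem:frame} gives $T(5)\ge5$ and $T(9)\ge7$, and Corollary~\ref{cor:four} gives $T(7)\ge6$. So none of the lower bounds on depth for $n\le16$ needs a computer.

The next value, $T(17)=10$, was obtained by SAT solving~\cite{CCEMS}. Our argument does not reach it. A version of Lemma~\ref{lem:seven} for nine stars and the last five layers would be a natural first step.

\end{document}
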